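\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\optLP}{OPT_{LP}}

\title{A short analysis of the M\"omke--Svensson algorithm for graph-TSP on subquartic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The M\"omke--Svensson algorithm for graph-TSP turns a minimum cost circulation in an auxiliary network into a tour. Newman proved that its approximation ratio is at most $25/18$ on subquartic graphs, that is, graphs of maximum degree at most four. Her proof balances three circulations on two spanning trees and relies on the structure of extreme points of the Held--Karp relaxation.

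We show that one circulation suffices. It comes from applying a fixed piecewise linear function to the LP values, and its cost is bounded by one inequality per vertex. The argument works for every feasible LP solution with subquartic support and every greedy depth-first-search tree. With a finer function, the same argument lowers the ratio to $62/45$.
\end{abstract}

\section{Introduction}

The metric traveling salesman problem (TSP) asks for a shortest cycle through all points of a finite metric space. Its standard linear programming relaxation, the Held--Karp relaxation, is conjectured to have integrality gap $4/3$. The approximation ratio $3/2$ of Christofides~\cite{Chr}, however, has been lowered only by a tiny constant~\cite{KKO}.

More is known about \emph{graph-TSP}, where the distances are those of a connected, unweighted, simple graph $G=(V,E)$ on $n$ vertices. Here a \emph{tour} is a connected spanning Eulerian multigraph made of copies of edges of $G$, and we seek a tour with as few edges as possible.

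\subsection{Progress on graph-TSP}

Oveis Gharan, Saberi and Singh~\cite{OSS} were the first to get below $3/2$ on general graphs. M\"omke and Svensson~\cite{MS} obtained $1.461$, and Mucha~\cite{Mucha} sharpened their analysis to $13/9$. Other algorithms achieve $7/5$ (Seb\H{o} and Vygen~\cite{SV}) and, in a recent preprint, $89/64\approx1.3906$ (Gupta, Sohrabi and Tun\c{c}el~\cite{GST}).

On subcubic graphs the M\"omke--Svensson algorithm has ratio at most $4/3$, and Wigal and Yoo~\cite{WY} have announced a $17/13$-approximation. On subquartic graphs, Newman~\cite{Newman} proved that the M\"omke--Svensson algorithm has ratio at most $25/18\approx1.3889$. The ratio $4/3$ is known for 3-vertex-connected subquartic graphs~\cite{GST}, but we know of no other proof of Newman's bound for the whole class.

\subsection{The approach of M\"omke and Svensson}

Given a 2-vertex-connected graph $G$, the algorithm solves the relaxation, uses the solution to choose a depth-first-search (DFS) tree $T$, and finds a minimum cost circulation in a network $C(G,T)$. Section~\ref{sec:prelim} defines these objects. Write $c(G,T)$ for the minimum cost. The last step of the algorithm has the following guarantee, which is also the starting point of~\cite{Mucha} and~\cite{Newman}. It is the only result that we use without proof.

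\begin{lemma}[{\cite[Lemma 4.1]{MS}}]\label{lem:MS}
Let $T$ be a DFS tree of a 2-vertex-connected graph $G$. A minimum cost circulation in $C(G,T)$ can be converted in polynomial time into a tour of $G$ with at most $\frac43n+\frac23c(G,T)-\frac23$ edges.
\end{lemma}

\subsection{Our contribution}

Suppose that $G$ is subquartic and the relaxation has value $(1+\eps)n$. Newman derives the ratio $25/18$ from a circulation of cost at most $n/12+2\eps n+2$, which she finds as follows. She first modifies an optimal extreme point so that no coordinate exceeds~1. She then builds an $x$-circulation from the LP values and an $f$-circulation from rounded values, and a convex combination of their bounds has leading term $n/11$. To reach $n/12$, she builds an $h$-circulation on a second tree and bounds its cost by a charging scheme. Finally she balances it against the first two, using a refined bound on the support of an extreme point.

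We prove $c(G,T)\le n/12+2\eps n+1$ with a single circulation. The modification of the LP solution, the second tree, the charging scheme, the extreme point structure and both balancing steps all disappear. Moreover, the bound holds for every greedy DFS tree, whereas \cite[Theorem 5]{Newman} gives it for at least one of two trees.

The proof builds on earlier ideas. Routing flow along the back edges and then repairing the shortfalls is the method of~\cite{MS}. Mucha~\cite{Mucha} showed that the excess LP value at a vertex can pay for both its cost and its repairs. Rounding the LP values by a three-piece rule whose outer pieces have slope~2 is Newman's idea~\cite[Section 4.2]{Newman}. Her rule is constant on its middle piece. Our observation is that with slope $1/2$ there, the rounding alone gives $n/12$.

\subsection{Organization}

Section~\ref{sec:prelim} defines the network and records what the LP constraints say at a single vertex. Section~\ref{sec:g} gives the rounding rule and completes the proof of the ratio $25/18$. Section~\ref{sec:finer}, which is not needed for that proof, obtains $62/45$.

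\section{Preliminaries: Notation and definitions}\label{sec:prelim}

We write $z^+=\max\{z,0\}$ for a real number $z$, and $y(F)=\sum_{e\in F}y_e$ for a vector $y$ and an edge set $F$. The cut defined by $S\subseteq V$ is $\delta(S)$.

\subsection{The linear program}

The relaxation $LP(G)$, with optimal value $\optLP(G)$, is
\[
\min\bigl\{x(E)\ :\ x\ge0,\quad x(\delta(S))\ge2\ \text{ for all }\emptyset\ne S\subsetneq V\bigr\}.
\]
Except in Theorems~\ref{thm:main} and~\ref{thm:finer}, $G$ is subquartic and 2-vertex-connected with $n\ge3$, and $x$ is an arbitrary feasible solution. In particular, coordinates of $x$ may be zero or larger than~1. Define $\eps\ge0$ by $x(E)=(1+\eps)n$. The \emph{excess} of a vertex $v$ is $\eps(v)=x(\delta(v))-2\ge0$, so that
\begin{equation}\label{eq:excess}
\sum_{v\in V}\eps(v)=2\eps n .
\end{equation}

\subsection{Spanning trees and circulations}

\begin{definition}
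A DFS tree is \emph{greedy} for $x$ if the search always advances along an edge of largest $x$-value among those from the current vertex to an unvisited one.
\end{definition}

Fix such a tree $T$, with any root $r$, and let $V_t$ be the vertex set of the subtree rooted at $t$. Direct the tree edges away from $r$. Each remaining edge joins a vertex to one of its ancestors. It is called a \emph{back edge} and is directed towards the ancestor.

If $t$ has parent $v\ne r$, let $\Cov(t)$ be the set of back edges from $V_t$ to proper ancestors of $v$. Since $G$ has no cut vertex, $\Cov(t)$ is nonempty and $r$ has exactly one child.

\begin{definition}[\cite{MS}]
The network $C(G,T)$ is obtained from this orientation of $G$ as follows. For every $v\ne r$ and every child $t$ of $v$, subdivide the arc $(v,t)$ by a new vertex $v_t$, and redirect to $v_t$ the back edges from $V_t$ to $v$. The root and the new vertices are the \emph{in-vertices}. A nonnegative circulation is \emph{feasible} if it has value at least 1 on each arc of the subdivided tree. Its \emph{cost} is $\sum_w(z_w-1)^+$, where $w$ ranges over the in-vertices and $z_w$ is the flow entering $w$ on back edges.
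\end{definition}

The root has degree at least two, so some back edge $e_0$ enters it. We set $e_0$ aside in order to treat the root like the other vertices.

\begin{definition}
For $v\in V$, let $\In(v)$ be the set of back edges other than $e_0$ that enter $v$ in $G$. Call $v$ \emph{expensive} if $|\In(v)|=2$.
\end{definition}

\begin{fact}\label{fact:count}
Every vertex has $|\In(v)|\le2$. There are at most $n/2$ expensive vertices, and each has exactly one child.
\end{fact}

\begin{proof}
If $\In(v)\neq\emptyset$, then $v$ has two edges outside $\In(v)$: one to a child, and either $e_0$ or the edge to its parent. As $v$ has degree at most four, $|\In(v)|\le2$, and equality leaves no room for a second child. The sets $\In(v)$ are disjoint and have total size $|E|-n\le n$.
\end{proof}

\begin{definition}
Given nonnegative values $b$ on the back edges, the \emph{deficit} of a vertex $v\ne r$ is
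\[
d_b(v)=\sum_{t\text{ child of }v}\bigl(1-b(\Cov(t))\bigr)^+ .
\]
We put $d_b(r)=0$.
\end{definition}

\begin{lemma}\label{lem:circ}
For any values $b_e\in[0,1]$ on the back edges,
\[
c(G,T)\ \le\ 1+\sum_{v\in V}\Bigl[\bigl(b(\In(v))-1\bigr)^++d_b(v)\Bigr].
\]
\end{lemma}

\begin{proof}
Each back edge $e$ closes a directed cycle with the subdivided tree, and this cycle contains the arc $(v,v_t)$ exactly when $e\in\Cov(t)$. Send $b_e$ units around it. The flow on $\In(v)$ costs at most $(b(\In(v))-1)^+$, however it is split among in-vertices, and the flow on $e_0$ adds at most~1.

Next, for each arc $(v,v_t)$, send a further $(1-b(\Cov(t)))^+$ units around the cycle of some edge in $\Cov(t)$. This adds at most $\sum_v d_b(v)$ to the cost. Every arc $(v,v_t)$ now carries at least one unit. By flow conservation, so do the arcs $(v_t,t)$ and the arc from $r$ to its only child, which is not a leaf because $n\ge3$.
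\end{proof}

\subsection{Deficits of feasible LP solutions}

The first inequality below comes from the proof of \cite[Claim 5.3]{MS}. The second combines it with the greedy rule, in the spirit of~\cite{Mucha} and \cite[Claim 1]{Newman}.

\begin{lemma}\label{lem:excess}
Every vertex $v$ satisfies $2d_x(v)\le\eps(v)$. If $v$ is expensive and the edges of $\In(v)$ have $x$-values $p\ge q$, then
\[
2d_x(v)+(2p+q-2)^+\le\eps(v).
\]
\end{lemma}

\begin{proof}
If $v$ is expensive, both edges of $\In(v)$ were available when the search moved from $v$ to its only child. That tree edge therefore has value at least $p$, and the edges between $v$ and its descendants have total value at least $2p+q$. Together with $\eps(v)\ge0$, this proves the lemma when $d_x(v)=0$.

Now let $d_x(v)>0$, so that $v\ne r$. Let $t_1,\dots,t_k$ be the children of $v$ with $x(\Cov(t_i))<1$. Put $W=\bigcup_iV_{t_i}$ and $\beta=\sum_ix(\Cov(t_i))$, so that $d_x(v)=k-\beta$. Write $x(\delta(v))=D+U$, where $D$ is the total value of the edges between $v$ and $W$. Since $T$ is a DFS tree, each edge of $\delta(V_{t_i})$ is either incident to $v$ or in $\Cov(t_i)$. Hence
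\[
D+\beta=\sum_{i=1}^kx(\delta(V_{t_i}))\ge2k,
\qquad
U+\beta=x\bigl(\delta(W\cup\{v\})\bigr)\ge2 .
\]
Adding these gives $\eps(v)=D+U-2\ge2d_x(v)$. If $v$ is expensive, then $k=1$, so $D\ge2p+q$ and $U\ge2-\beta\ge2d_x(v)$. Thus also $\eps(v)\ge2d_x(v)+2p+q-2$.
\end{proof}

\section{Subquartic graphs: The $g$-circulation}\label{sec:g}

We will apply Lemma~\ref{lem:circ} with $b_e=g(x_e)$, where $g:[0,\infty)\to[0,1]$ is the continuous function in Figure~\ref{fig:g}.

\begin{figure}[h!]
\[
\boxed{\;
g(s)=\begin{cases}
2s & \text{if } 0\le s\le 1/6,\\
s/2+1/4 & \text{if } 1/6\le s\le 5/6,\\
\min\{2s-1,\,1\} & \text{if } s\ge 5/6.
\end{cases}\;}
\]
\caption{The rounding rule.}\label{fig:g}
\end{figure}

The two properties we need match the two terms in Lemma~\ref{lem:excess}.

\begin{lemma}\label{lem:g}
The function $g$ satisfies the following inequalities.
\begin{enumerate}
\item[(a)] If $s_1,\dots,s_m\ge0$ have sum $\sigma$, then $1-\sum_ig(s_i)\le2(1-\sigma)^+$.
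\item[(b)] If $p\ge q\ge0$, then $g(p)+g(q)-1\le\frac16+(2p+q-2)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that all $s_i\le1$, since otherwise the left side is at most~0. On $[\frac16,1]$ we have $g(s)=\max\{\frac s2+\frac14,\,2s-1\}$. So if at most one $s_i$ exceeds $\frac16$, then $\sum_ig(s_i)\ge2\sigma-1$, and if at least two do, then $\sum_ig(s_i)\ge\frac\sigma2+\frac12$. The left side is thus at most $2(1-\sigma)$ or at most $\frac12(1-\sigma)$.

(b) If $p\le\frac56$, we use $g(s)\le\frac s2+\frac14$ on $[0,\frac56]$, and then $q\le p$, to get
\[
g(p)+g(q)-1\ \le\ \frac{p+q}2-\frac12\ \le\ \frac{2p+q}3-\frac12\ =\ \frac16+\frac{2p+q-2}3 .
\]
If $p>\frac56$, we add $g(p)\le2p-1$ and $g(q)\le q+\frac16$. The latter holds because $g(s)-s$ is largest at $s=\frac16$.
\end{proof}

\begin{theorem}\label{thm:circ}
Let $G$ be subquartic and 2-vertex-connected, let $x$ be feasible for $LP(G)$ with $x(E)=(1+\eps)n$, and let $T$ be any greedy DFS tree for $x$. Then
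\[
c(G,T)\le \frac n{12}+2\eps n+1 .
\]
\end{theorem}

\begin{proof}
Put $b_e=g(x_e)$ on each back edge. Lemma~\ref{lem:g}(a), applied to each set $\Cov(t)$, gives $d_b(v)\le2d_x(v)$ for all $v$. If $v$ is not expensive, then $b(\In(v))\le1$. If it is, Lemma~\ref{lem:g}(b) bounds $b(\In(v))-1$. By Lemma~\ref{lem:excess}, therefore,
\[
\bigl(b(\In(v))-1\bigr)^++d_b(v)\ \le\
\begin{cases}
\eps(v)+\frac16&\text{if $v$ is expensive,}\\
\eps(v)&\text{otherwise.}
\end{cases}
\]
By Fact~\ref{fact:count} and~\eqref{eq:excess}, the right sides sum to at most $n/12+2\eps n$. Lemma~\ref{lem:circ} finishes the proof.
\end{proof}

This yields Newman's theorem. As in~\cite{MS}, the algorithm handles a general connected graph by passing to the support of an optimal LP solution and treating each block separately.

\begin{theorem}\label{thm:main}
On a connected subquartic graph $G$, the M\"omke--Svensson algorithm returns a tour with at most $\frac{25}{18}\optLP(G)$ edges. The same holds for any connected graph when the algorithm starts from an optimal solution of $LP(G)$ with subquartic support.
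\end{theorem}

\begin{proof}
In the setting of Theorem~\ref{thm:circ}, the tour given by Lemma~\ref{lem:MS} has at most
\[
\frac43n+\frac23\Bigl(\frac n{12}+2\eps n+1\Bigr)-\frac23
=\Bigl(\frac{25}{18}+\frac43\eps\Bigr)n\le\frac{25}{18}\,x(E)
\]
edges. In general, let $x$ be the optimal solution and let $K$ be a block of its support. Every cut of $K$ is also a cut of the support, so the restriction of $x$ to $K$ is feasible for $LP(K)$. If $K$ is a single edge $e$, its tour has $2\le x_e$ edges. Otherwise the bound above gives at most $\frac{25}{18}x(E(K))$ edges, whether the algorithm keeps this restriction or solves $LP(K)$ anew. The union of the tours of the blocks is a tour of $G$ with at most $\frac{25}{18}x(E)$ edges.
\end{proof}

\section{The $\hat g$-circulation}\label{sec:finer}

The proofs of Theorems~\ref{thm:circ} and~\ref{thm:main} use only that $g$ takes values in $[0,1]$ and satisfies Lemma~\ref{lem:g}. A smaller constant in part~(b) thus gives a better ratio.

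\begin{theorem}\label{thm:finer}
Theorem~\ref{thm:main} holds with $62/45\approx1.3778$ in place of $25/18$.
\end{theorem}

\begin{proof}
On $[0,\frac12]$, let $\hat g$ interpolate linearly between the points
\[
(0,0),\quad(\tfrac1{12},\tfrac16),\quad(\tfrac16,\tfrac3{10}),\quad(\tfrac13,\tfrac{13}{30}),\quad(\tfrac12,\tfrac12).
\]
The successive slopes are $2,\frac85,\frac45,\frac25$. Put $\hat g(s)=1-\hat g(1-s)$ on $[\frac12,1]$ and $\hat g(s)=1$ for $s\ge1$. Then $\hat g$ is nondecreasing and 2-Lipschitz, concave on $[0,\frac12]$ and convex on $[\frac12,1]$. We verify Lemma~\ref{lem:g} for $\hat g$, with $\frac2{15}$ in place of $\frac16$.

(a) By monotonicity and the Lipschitz bound, it suffices to show that $\sum_i\hat g(s_i)\ge1$ when $\sigma=1$. If all $s_i\le\frac12$, then $\hat g(s_i)\ge s_i$ by concavity. If, say, $s_1>\frac12$, concavity gives $\sum_{i>1}\hat g(s_i)\ge\hat g(1-s_1)=1-\hat g(s_1)$.

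(b) Suppose that $q\le\frac23$. Monotonicity and the Lipschitz bound give
\[
\hat g(p)\le\hat g(1-q/2)+(2p+q-2)^+=1-\hat g(q/2)+(2p+q-2)^+ .
\]
The claim follows because $\hat g(q)-\hat g(q/2)$ increases to $\frac2{15}$ on $[0,\frac16]$ and is constant on $[\frac16,\frac23]$, as the slopes show. Suppose instead that $q>\frac23$. The bound $\hat g(s)\le\frac{17}{30}+\frac32(s-\frac23)$ holds at $s=\frac23$ and for $s\ge1$, hence by convexity for all $s\ge\frac23$. So
\[
\hat g(p)+\hat g(q)-1\le\tfrac2{15}+\tfrac32(p+q)-2\le\tfrac2{15}+(2p+q-2).
\]

The proof of Theorem~\ref{thm:circ} now gives $c(G,T)\le n/15+2\eps n+1$, and that of Theorem~\ref{thm:main} gives the ratio $\frac43+\frac23\cdot\frac1{15}=\frac{62}{45}$.
\end{proof}

\section{Conclusions}

On subquartic graphs, the analysis of the M\"omke--Svensson circulation reduces to two inequalities for a function of one variable. The degree bound enters only through Fact~\ref{fact:count}. As Newman notes, degree five is a real obstacle to this kind of rounding. A rule satisfying Lemma~\ref{lem:g}(a) cannot decrease the value $1/2$, so it saves nothing at a vertex entered by three back edges of that value, which is a tight case of Mucha's analysis. We leave open whether the algorithm achieves $4/3$ on all subquartic graphs.

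\end{document}
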